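# Direct images of non-holonomic simple D-modules and a characterization of finite maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Källström proved algebraically that a finite map of smooth varieties sends simple holonomic D-modules to semisimple ones. We remove the holonomicity hypothesis. For a finite morphism $f$ of arbitrary varieties in characteristic zero and an arbitrary D-module $M$, we prove that $f_+M$ is semisimple if and only if $M$ is, and we compute the decomposition. We then show that this property characterizes finite morphisms among non-constant morphisms of irreducible quasi-projective varieties. In particular, Mochizuki's decomposition theorem fails without holonomicity for every non-constant projective morphism that is not finite. We give an explicit counterexample of length two on the blow-up of the plane.

## 1. Introduction

Throughout, $k$ is a field of characteristic $0$. A *variety* is a reduced separated $k$-scheme of finite type, possibly singular. A *module* on a variety is a quasi-coherent right D-module.

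### Known results

Källström [Kä, Theorem A] considers a morphism $f:X\to Y$ of smooth varieties over an algebraically closed field. He proves that if $M$ is simple and **holonomic**, with support finite over $Y$, then $f_+M$ is semisimple. When $f$ is finite and $\operatorname{supp}M=X$, he describes the summands by representations of an inertia group.

The strongest known semisimplicity theorem is Mochizuki's proof of Kashiwara's conjecture [Mo, Theorem 19.4.2], which extends work of Beilinson–Bernstein–Deligne–Gabber, Saito and Sabbah. For a projective morphism of smooth complex quasi-projective varieties and a semisimple **holonomic** module $M$, all $H^if_+M$ are semisimple and hard Lefschetz holds. De Cataldo [dC] extends the regular holonomic case to proper maps of arbitrary varieties.

Simple modules need not be holonomic. Stafford [St] found the first examples. Bernstein and Lunts [BL] showed that a very general operator of high degree on the plane defines one. Further constructions are in [Co], [Pe] and [SS]. For direct images of such modules I know of no earlier semisimplicity theorem beyond two classical cases: closed embeddings (Kashiwara's equivalence) and finite étale covers (Clifford theory). Källström's argument does not apply to them, because it uses holonomic duality and minimal extensions, and minimal extensions need not exist (Remark 7.4).

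### New results

**Theorem A.** *Let $f:X\to Y$ be a finite morphism of varieties over $k$, and let $M$ be any module on $X$.*

1. *$f_+M$ is semisimple if and only if $M$ is semisimple.*
2. *Suppose $M$ is simple. Then its support $Z$ is irreducible, and $f_+M$ is a direct sum of at most $d=[k(Z):k(f(Z))]$ simple modules, each with support $f(Z)$.*

By Kashiwara's equivalence, the same holds for any morphism $f$ if $M$ is supported on a closed subset finite over $Y$. So Theorem A contains [Kä, Theorem A(1)]. It drops holonomicity, smoothness and algebraic closedness, and it adds the converse.

**Theorem B**, stated in §4, gives the summands and multiplicities of $f_+M$ for every simple $M$ when $k$ is algebraically closed. The support of $M$ is arbitrary, and its pullback to the Galois closure may be reducible. The multiplicities satisfy $\sum m_i^2\le d$.

The next theorem shows that the class of morphisms in Theorem A is optimal.

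**Theorem C.** *Let $k$ be algebraically closed, and let $f:X\to Y$ be a non-constant morphism of quasi-projective varieties with $X$ irreducible. The following are equivalent:*

1. *$f$ is finite;*
2. *$H^0f_+M$ is semisimple for every simple module $M$ on $X$.*

*If $f$ is proper and not finite, there is a simple module $M$, supported on a surface, such that the coherent module $H^0f_+M$ has infinite length.*

For constant maps semisimplicity is automatic, but hard Lefschetz fails on every projective variety of dimension at least two (Corollary 7.5). Semisimplicity can also fail when the direct image has finite length.

**Theorem D.** *Let $k$ be algebraically closed, and let $f:X\to\mathbb A^2$ be the blow-up of the origin. Put*
$$P=(x-y^2)\partial_x+(y-x^2-xy^2-y^4)\partial_y+2 .$$
*Then $D/PD$ is simple. There is a simple module $M$ on $X$ such that $f_+M$ is concentrated in degree $0$ and is a non-split extension*
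$$0\to D/PD\to f_+M\to\delta_0\to0 .$$

Here $\delta_p$ denotes the simple module supported at a point $p$.

**Sources of ideas.** The étale step and Theorem B use Clifford theory [Cl], as does [Kä]. Lemma 3.1 is the usual argument for intermediate extensions [BBD], arranged so that their existence is not needed. Proposition 5.1 adapts the method of [BL] to normal surfaces. Theorem C uses Jouanolou's foliations [Jo].

## 2. Standard facts

Modules on a singular variety are defined by local closed embeddings into smooth varieties. We use the following facts; see [HTT] for smooth varieties, and [Sa2] and [BD, §7.10] for the singular formalism.

**(F1)** Every module is the union of its coherent submodules, which are noetherian. Hence a module is a direct sum of simple modules if and only if every submodule is a direct summand.

**(F2)** Let $j:U\to X$ be open, with complement $T$. The functor $j^*$ is exact and has a right adjoint $j_*$ with $j^*j_*=\mathrm{id}$. The kernel $\Gamma_TM$ of $M\to j_*j^*M$ is the largest submodule supported on $T$. Modules supported on $T$ are equivalent to modules on $T$ (Kashiwara).

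**(F3)** Direct images are compatible with composition and with restriction to open subsets of the target. Proper direct images preserve coherence.

**(F4)** If $f$ is finite, then $f_+$ is concentrated in degree $0$, hence exact. It has a right adjoint $f^\flat$ that commutes with restriction to open subsets of $Y$. For $T\subset Y$ closed, $\Gamma_Tf_+M=f_+\Gamma_{f^{-1}T}M$.

We recall why (F4) needs no finiteness hypothesis on $M$. Locally on $Y$, embed $Y$ in $\operatorname{Spec}A$, with $A$ a polynomial ring. Embed $X$ in $\operatorname{Spec}B$, where $B=A[t_1,\dots,t_r]$, so that its ideal $\mathfrak a$ contains a monic polynomial in $A[t_i]$ for each $i$. Then $f_+M$ is the Koszul complex of the $\partial_{t_i}$ on $M$.

If $m\partial_t=0$ and $mq(t)=0$ with $q$ monic of degree $n$, then $n$ commutators with $\partial_t$ give $n!\,m=0$. So the $\partial_{t_i}$ form a regular sequence on $M$. This and the Hom–tensor adjunction give
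$$f_+M=M\Big/\sum_i M\partial_{t_i}=M\otimes_{D_B}(B\otimes_AD_A),\qquad f^\flat N=\varinjlim_n\operatorname{Hom}_A(B/\mathfrak a^n,N).$$
Both functors commute with localization in $A$, the second because $B/\mathfrak a^n$ is finite over $A$. If $T=V(h_1,\dots,h_s)$, then $\Gamma_TN=\ker(N\to\bigoplus N[h_i^{-1}])$, which gives the last assertion.

For a finite étale map of smooth varieties, $f_+=f_*$ is both left and right adjoint to $f^*$.

## 3. Proof of Theorem A

For a closed subset $T$, call a module **$T$-minimal** if it has no nonzero submodule and no nonzero quotient supported on $T$.

**Lemma 3.1.** *Let $j:U\to X$ be the complement of $T$.*

1. *If $M$ is simple, then $j^*M$ is simple or zero. Hence $j^*$ preserves semisimplicity.*
2. *If $M$ and $M'$ are $T$-minimal, then $\operatorname{Hom}(M,M')=\operatorname{Hom}(j^*M,j^*M')$.*
3. *If $M$ is $T$-minimal and $j^*M$ is semisimple (resp. simple), then so is $M$.*

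*Proof.* (1) Let $0\ne N\subset j^*M$. The preimage of $j_*N$ in $M$ restricts to $N$. It is nonzero, so it equals $M$.

(2) We have $M'\subset j_*j^*M'$, with quotient supported on $T$. Every map from $M$ to this quotient is zero. Thus $\operatorname{Hom}(M,M')=\operatorname{Hom}(M,j_*j^*M')$, and we apply adjunction.

(3) Let $N\subset M$. Choose an idempotent endomorphism of $j^*M$ with image $j^*N$. By (2) it extends to an idempotent $e$ of $M$. The submodule $(1-e)N$ is supported on $T$, so it is zero. Then $eM/N$ is a quotient of $M$ supported on $T$, so it is zero too. Hence $N=eM$ is a summand. If $j^*M$ is simple, then $e$ is $0$ or $1$. ∎

**Lemma 3.2.** *Let $f:X\to Y$ be finite étale of degree $d\ge1$, with $X$ and $Y$ smooth and connected. Then $f^*$ and $f_*$ preserve and reflect semisimplicity. If $M$ is simple, then $f_*M$ has length at most $d$.*

*Proof.* First let $q:\tilde X\to Y$ be a Galois cover with group $G$. By descent, submodules of $N$ correspond to $G$-stable submodules of $q^*N$.

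If $N$ is simple, then $q^*N$ is noetherian and nonzero, so it has a maximal proper submodule $K$. The $G$-stable submodule $\bigcap_g gK$ is zero. Thus $q^*N$ embeds in $\bigoplus_g q^*N/gK$ and is semisimple of finite length. Conversely, suppose $q^*N$ is semisimple and $N'\subset N$. Averaging a projection onto $q^*N'$ over $G$ and descending shows that $N'$ is a summand. So $q^*$ preserves and reflects semisimplicity.

Now let $q=f\circ p$ be a Galois closure of $f$, where $p$ has group $H$. The first assertion follows from the Galois case and the formulas
$$p^*f^*N=q^*N,\qquad q^*f_*M\cong\bigoplus_{Hg\in H\backslash G}g^*p^*M .$$
Let $M$ be simple and let $\ell$ be the length of $p^*M$. Then $q^*f_*M$ has length $d\ell$. Each simple summand $N$ of $f_*M$ admits a surjection $f^*N\to M$, so $q^*N$ has length at least $\ell$. Hence there are at most $d$ summands. ∎

For a finite surjection $f:X\to Y$, call a nonempty open $U\subset Y$ *good* if it is smooth and connected and $f$ is étale over it. Good open sets exist because our varieties are reduced and $\operatorname{char}k=0$.

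**Lemma 3.3.** *Let $f:X\to Y$ be finite, let $T\subset Y$ be closed, and put $T'=f^{-1}T$.*

1. *If $M\ne0$, then $f_+M\neq0$. The unit $M\to f^\flat f_+M$ is always injective.*
2. *$M$ is $T'$-minimal if and only if $f_+M$ is $T$-minimal.*

*Proof.* (1) By exactness we may assume that $M$ is coherent. Replace $X$ by the support of $M$, and $Y$ by its image. Over a good open set, $f_+M=f_*M\ne0$.

If $K$ is the kernel of the unit, then $f_+K\to f_+M$ is both injective and zero. So $K=0$.

(2) For submodules, use (1) and $\Gamma_Tf_+M=f_+\Gamma_{T'}M$. By (1) and exactness, a nonzero quotient of $M$ supported on $T'$ gives a nonzero quotient of $f_+M$ supported on $T$.

Conversely, let $f_+M\to N$ be nonzero, with $N$ supported on $T$. Its adjoint $M\to f^\flat N$ is nonzero, and $f^\flat N$ is supported on $T'$ by (F4). ∎

**Proof of Theorem A(1).** By noetherian induction on $Y$, we may assume the statement for modules supported over any proper closed subset of $Y$. In particular we may assume that $f$ is surjective. Choose a good open set $U$, and put $T=Y\setminus U$ and $T'=f^{-1}T$. The statement holds over $U$, by Lemma 3.2 applied to each component of $f^{-1}U$.

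Suppose $M$ is semisimple. Since $f_+$ preserves direct sums, we may assume that $M$ is simple. If $M$ is supported on $T'$, the induction hypothesis applies. Otherwise $M$ is $T'$-minimal. Then $f_+M$ is $T$-minimal by Lemma 3.3, and it is semisimple on $U$. By Lemma 3.1(3) it is semisimple.

Conversely, suppose $f_+M$ is semisimple. Put $M_0=\Gamma_{T'}M$ and choose a retraction $f_+M\to f_+M_0$. Its adjoint
$$\rho:M\to f^\flat f_+M_0$$
restricts to the unit on $M_0$, so it is injective on $M_0$. The image $Q$ of $\rho$ is supported on $T'$. The module $f_+Q$ is a quotient of $f_+M$, so it is semisimple. By induction $Q$ is semisimple.

It follows that $M_0$ is semisimple and that $M_0\hookrightarrow Q$ has a retraction. Composing it with $M\to Q$ gives a splitting $M=M_0\oplus M_1$.

We have $\Gamma_Tf_+M_1=f_+\Gamma_{T'}M_1=0$. Since $f_+M_1$ is semisimple, it is therefore $T$-minimal. So $M_1$ is $T'$-minimal by Lemma 3.3. It is semisimple over $U$, hence semisimple by Lemma 3.1(3). ∎

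**Proof of Theorem A(2).** Suppose $Z=Z_1\cup Z_2$ with $Z_1,Z_2$ proper closed subsets. Then $M$ decomposes nontrivially on the complement of $Z_1\cap Z_2$, contradicting Lemma 3.1(1). So $Z$ is irreducible.

Replace $X$ and $Y$ by $Z$ and $f(Z)$. By Lemma 3.3, $f_+M$ is $T$-minimal for every proper closed $T\subset Y$. Hence every simple summand has support $Y$. Restricting to a good open set and applying Lemma 3.2 bounds the number of summands by $d$. ∎

**Remark 3.4.** Theorem A(1) cannot be strengthened to $\operatorname{soc}f_+M=f_+\operatorname{soc}M$. Take $f(x)=x^2$ on $\mathbb A^1$ and $M=j_!\omega_{\mathbb G_m}$. Then $\operatorname{soc}M=\delta_0$, but $f_+M$ has the simple Kummer module of exponent $1/2$ as a summand. So the torsion-freeness hypothesis in the socle formula of [Kä, §3.4], whose necessity is left open there, cannot be dropped.

## 4. The multiplicities

From now on $k$ is algebraically closed. Let $f$, $M$, $Z$ and $d$ be as in Theorem A(2). Choose an affine good open set $U\subset f(Z)$ for $Z\to f(Z)$, and a Galois closure
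$$\tilde Z\xrightarrow{\,p\,}Z_U\to U .$$
Let $G$ be its group over $U$, and let $H\subset G$ be the group of $p$. Regard modules on $\tilde Z$ as left modules over $R=D(\tilde Z)^{\mathrm{op}}$.

By Lemma 3.2, $p^*M$ is semisimple of finite length. Fix a simple summand $\Lambda$. By Quillen's lemma [Qu], $\operatorname{End}_R\Lambda=k$.

Let $\tilde I$ be the group of pairs $(g,\phi)$, where $g\in G$ and $\phi$ is a $k$-linear automorphism of $\Lambda$ with $\phi(rv)=g(r)\phi(v)$. It is a central extension
$$1\to k^\times\to\tilde I\to I\to1,$$
where $I\subset G$ is the stabilizer of the isomorphism class of $\Lambda$. Put $J=I\cap H$, and let $\tilde J$ be its preimage in $\tilde I$. The group $\tilde J$ acts on
$$W=\operatorname{Hom}_R(\Lambda,p^*M)\qquad\text{by}\qquad(h,\phi)\cdot u=h\circ u\circ\phi^{-1}.$$

Call a finite-dimensional representation of $\tilde I$ or $\tilde J$ *admissible* if each $c\in k^\times$ acts by $c^{-1}$. For example, $W$ is admissible. Admissible representations are modules over a twisted group algebra of a finite group, so they are semisimple. For admissible $V$, the diagonal action of $\tilde I$ on $V\otimes\Lambda$ factors through $I$.

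**Theorem B.** *We have*
$$f_+M\cong\bigoplus_V N_V^{\oplus m_V},\qquad m_V=\dim\operatorname{Hom}_{\tilde J}(W,V).$$
*The sum runs over the irreducible admissible representations $V$ of $\tilde I$ with $m_V>0$. The $N_V$ are pairwise non-isomorphic, and $N_V$ is the unique simple module on $f(Z)$ whose restriction to $U$ is $(V\otimes\Lambda)^I$. Moreover,*
$$\dim\operatorname{End}(f_+M)=\sum_V m_V^2\le[I:J]\le d .$$

*Proof.* Descent identifies modules on $U$ with modules over the skew group ring $R\rtimes G$, and modules on $Z_U$ with modules over $R\rtimes H$. Pullback becomes restriction, so its adjoint $f_*$ becomes $\operatorname{Ind}_H^G$.

For an admissible representation $V$ of $\tilde I$, put
$$\Phi(V)=\operatorname{Ind}_I^G(V\otimes\Lambda)=\bigoplus_{g\in G/I}g(V\otimes\Lambda).$$
The displayed summands are the isotypic components over $R$, and $G$ permutes them transitively. So an $R\rtimes G$-submodule is determined by its intersection with $V\otimes\Lambda$. Since $\operatorname{End}_R\Lambda=k$, this intersection is $V'\otimes\Lambda$ for a subrepresentation $V'\subset V$. Hence $\Phi(V)$ is simple when $V$ is irreducible. It determines $V=\operatorname{Hom}_R(\Lambda,\Phi(V))$, and it descends to $\Phi(V)^G=(V\otimes\Lambda)^I$.

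The $\Lambda$-isotypic component of $p^*M$ is $W\otimes\Lambda$, and its stabilizer in $H$ is $J$. Since $p^*M$ is simple over $R\rtimes H$, it equals $\operatorname{Ind}_J^H(W\otimes\Lambda)$. Therefore
$$\operatorname{Ind}_H^Gp^*M=\operatorname{Ind}_I^G\operatorname{Ind}_J^I(W\otimes\Lambda)=\Phi\big(\operatorname{Ind}_{\tilde J}^{\tilde I}W\big).$$
Frobenius reciprocity gives the stated decomposition over $U$.

By Theorem A, $f_+M$ is a sum of simple modules with support $f(Z)$. By Lemma 3.1, their restrictions to $U$ are simple and determine them. This proves the decomposition on $f(Z)$. Finally,
$$\sum m_V^2=\dim\operatorname{Hom}_{\tilde J}\big(W,\operatorname{Ind}_{\tilde J}^{\tilde I}W\big)\le[I:J]\le[G:H]=d,$$
because $W$ is irreducible (by simplicity of $M$) and the induced representation has dimension $[I:J]\dim W$. ∎

If $p^*M$ is simple, then $J=H$, the action of $H$ on $p^*M$ splits $\tilde J$, and $m_V=\dim V^H$. This is the multiplicity formula of [Kä, Theorem A(2)].

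## 5. Simple modules from first-order operators

### Induced modules

We use Saito's induced modules [Sa1]. Let $E$ be a coherent sheaf on a quasi-projective variety, embedded as a closed subset of a smooth variety $X'$. Put $E_D=E\otimes_{\mathcal O_{X'}}D_{X'}$. A first-order differential operator $P:E\to F$ induces a morphism $P_D:E_D\to F_D$. In local coordinates on $X'$,
$$P_D(e\otimes1)=Pe\otimes1+\sum_i[P,x_i]e\otimes\partial_i .$$
Put $M_P=\operatorname{coker}P_D$. For trivial line bundles on a smooth variety, $M_P=D/PD$. We need three facts.

**(I1)** For proper $f$, the projection formula gives $f_+(E_D)=Rf_*E\otimes_{\mathcal O}D$, and $H^0f_+(P_D)=(f_*P)_D$. In particular, the construction is independent of the embedding.

**(I2)** Local cohomology commutes with $-\otimes_{\mathcal O}D$, because $D$ is locally free over $\mathcal O$.

**(I3)** $\operatorname{Hom}(M_P,\delta_p)$ is the space of linear forms on the stalk $F_p$ that vanish on $P(E_p)$ and on $\mathfrak m_p^nF_p$ for some $n$.

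To see (I3), write $\delta_p=\varinjlim_n(\mathcal O_{X',p}/\mathfrak m_p^n)^*$, with $(uQ)(h)=u(Qh)$ for $Q\in D$. A morphism $\varphi:F_D\to\delta_p$ corresponds to the continuous linear form $\lambda(v)=\varphi(v\otimes1)(1)$. Then $\varphi\circ P_D$ corresponds to $\lambda\circ P$.

### A simplicity criterion

Let $S$ be a normal irreducible quasi-projective surface, and let $P:E\to F$ be a first-order operator between line bundles. Locally $P=\xi+\gamma$, where $\xi$ is a derivation of $\mathcal O_S$ and $\gamma$ is a function. The derivation $\xi$ is well defined up to a unit.

Let $\Sigma$ be the union of the singular locus of $S$ and the zero set of $\xi$ on the smooth locus. For $p\in\Sigma$, the derivation $\xi$ preserves $\mathfrak m_p$. At singular points this follows from Seidenberg's theorem [Se] that derivations preserve the ideals of the components of the singular locus. Let $\alpha_i(p)$ be the eigenvalues of $\xi$ on $\mathfrak m_p/\mathfrak m_p^2$. A change of trivializations multiplies $\gamma(p)$ and all $\alpha_i(p)$ by the same nonzero scalar.

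**Proposition 5.1.** *Assume that:*

1. *$\Sigma$ is finite, and no algebraic curve in $S\setminus\Sigma$ is $\xi$-invariant;*
2. *for every $p\in\Sigma$ and all integers $n_i\geq0$, we have $\gamma(p)+\sum n_i\alpha_i(p)\ne0$;*
3. *for some $p\in\Sigma$ that is a smooth point of $S$, we have $\gamma(p)\notin\mathbb Z\alpha_1(p)+\mathbb Z\alpha_2(p)$.*

*Then $P_D$ is injective, and $M_P$ is simple and non-holonomic.*

*Proof.* Put $S^\circ=S\setminus\Sigma$.

*Step 1: $M_P$ is simple on $S^\circ$.* On $S^\circ$ the map $P_D$ is injective. For the order filtration, $\operatorname{gr}M_P$ is an invertible sheaf on $\Theta=\{\xi=0\}\subset T^*S^\circ$. The variety $\Theta$ is the total space of a line bundle on $S^\circ$, so it is an integral threefold. In particular $M_P$ is not holonomic.

Let $Q$ be the quotient of $M_P|_{S^\circ}$ by a nonzero submodule. Then $\operatorname{Ch}Q$ is a proper closed conic subset of $\Theta$. Its components are involutive and have dimension at least $2$ [Ga]. So each is either the zero section or the full preimage in $\Theta$ of a curve $\Gamma$.

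In the second case, let $h$ be a local equation of $\Gamma$. Involutivity forces the Poisson bracket $\{\xi,h\}=\xi(h)$ to vanish on $\Gamma$, contrary to (1). Thus $\operatorname{Ch}Q$ lies in the zero section, and $Q$ is locally free of finite rank over $\mathcal O_{S^\circ}$.

Suppose $Q\neq0$, and take $p$ as in (3). The sheaf direct image of $Q$ across $p$ is $\mathcal O$-coherent, because $p$ has codimension two. It is a D-module, so it is locally free, and its completion at $p$ is a sum of copies of $\hat\omega_p$. The generator of $D/PD$ gives a nonzero section $u$ of it with $uP=0$. Hence there is a nonzero $h\in\hat{\mathcal O}_p$ with
$$\xi(h)+(\operatorname{div}\xi-\gamma)h=0.$$
The lowest-order term of $h$ gives $\gamma(p)=(n_1+1)\alpha_1(p)+(n_2+1)\alpha_2(p)$ for some integers $n_i\ge0$. This contradicts (3), so $Q=0$.

*Step 2: $M_P$ has no nonzero quotient supported on $\Sigma$.* Such a quotient would map onto some $\delta_p$. The operator $P$ preserves each $\mathfrak m_p^n$. Its eigenvalues on $\mathfrak m_p^n/\mathfrak m_p^{n+1}$ have the form $\gamma(p)+\sum n_i\alpha_i(p)$ with $n_i\ge 0$. By (2), $P$ is bijective on every $\mathcal O_p/\mathfrak m_p^n$. So $\operatorname{Hom}(M_P,\delta_p)=0$ by (I3).

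*Step 3: $M_P$ has no nonzero submodule supported on $\Sigma$.* By normality and (I2), $H^i_\Sigma(E_D)=H^i_\Sigma(F_D)=0$ for $i\le1$. Hence $P_D$ is injective on all of $S$, and the long exact sequence gives $\Gamma_\Sigma M_P=0$.

So $M_P$ is $\Sigma$-minimal, and Lemma 3.1(3) shows that it is simple. ∎

## 6. Proof of Theorem D

Write $P=\xi+2$.

**The zeros of $\xi$.** They are the origin and the three points with $x=y^2$ and $3y^3=1$. At the origin the eigenvalues are $1,1$. At the other three points the Jacobian matrix is
$$\begin{pmatrix}1&-2y\\-3y^2&-1\end{pmatrix},$$
with eigenvalues $\pm\sqrt3$. So condition (2) of Proposition 5.1 holds at all four points, and condition (3) holds at the last three.

**There is no invariant curve.** Put $z=y+x/y$. Direct computation gives
$$\xi(z)=(z^2-x)\,\xi(x).$$
The lines $x=\text{const}$ and $y=0$ are not invariant. On any other invariant irreducible curve, $\xi$ induces a nonzero derivation of the function field. Then $z$ is an algebraic function of $x$ satisfying $z'=z^2-x$.

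To exclude this we may assume $k=\mathbb C$. Locally $w=\exp(-\int z\,dx)$ solves Airy's equation $w''=xw$, so it extends to an entire function. Then $z=-w'/w$ is algebraic and meromorphic on $\mathbb C$, hence rational. But for rational $z$, the function $z^2-z'$ is either bounded at infinity or has a pole of even order there. So it cannot equal $x$.

By Proposition 5.1, $D/PD$ is simple.

**The module $M$.** Let $C\subset X$ be the exceptional curve. In the two standard charts it has equation $r=x$ or $r=y$. The field $\xi$ is the Euler field plus terms of degree at least two. It follows that $\xi=r\eta$, where $\eta$ is a regular vector field with $\eta(r)=1$ on $C$. For a regular function $h$,
$$P(r^{-2}h)=r^{-1}\Big(\eta(h)+2\,\frac{1-\eta(r)}{r}\,h\Big).$$
So $P$ defines a first-order operator $P'$ from $E=\mathcal O_X(2C)$ to $F=\mathcal O_X(C)$, and its symbol $\eta$ is everywhere transverse to $C$. The symbol has no invariant curve, and its only zeros are the three points above. By Proposition 5.1, $M=M_{P'}$ is simple, and we have an exact sequence
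$$0\to E_D\to F_D\to M\to0 .$$

**The direct image.** Since $\mathcal O_X(C)|_C=\mathcal O_{\mathbb P^1}(-1)$, we have
$$f_*E=f_*F=\mathcal O_{\mathbb A^2},\qquad R^1f_*F=0,\qquad R^1f_*E=\mathcal O_{\mathbb A^2}/\mathfrak m_0.$$
By (I1) and the long exact sequence, $f_+M$ is concentrated in degree $0$, and
$$0\to D/PD\to f_+M\to\delta_0\to0$$
is exact.

For $b=1,2$ we have $H^0_C(X,\mathcal O(bC))=0$. Also
$$H^1_C(X,\mathcal O(bC))=\varinjlim_mH^0\big(X,\mathcal O(mC)/\mathcal O(bC)\big)=0,$$
because these quotients are filtered by line bundles of negative degree on $C$. By (I1) and (I2), $R\Gamma_{\{0\}}f_+E_D$ and $R\Gamma_{\{0\}}f_+F_D$ lie in degrees $\geq2$. Their cone $R\Gamma_{\{0\}}f_+M$ therefore lies in degrees $\ge1$. So $f_+M$ contains no copy of $\delta_0$, and the extension does not split. ∎

## 7. Proof of Theorem C

We first construct simple modules on a finite cover of an arbitrary projective surface.

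**Lemma 7.1.** *Every irreducible projective surface admits a finite surjection from a normal irreducible surface $\bar S$ with the following property. There is a finite morphism $\phi:\bar S\to\mathbb P^2$ such that $L=\phi^*\mathcal O(1)$ is the canonical sheaf of $\bar S$.*

*Proof.* Let $S_0$ be the normalization of the given surface, and let $\omega$ be its canonical sheaf. For a very ample line bundle $A$, put $\mathcal R=\omega\otimes A^{-1}$. If $A$ is sufficiently ample, Bertini's theorem gives a map $b:\mathcal R\otimes\mathcal R\to\mathcal O$ whose zero divisor on the smooth locus of $S_0$ is smooth and nonempty. Use $b$ as multiplication to define the double cover
$$\pi:\bar S=\operatorname{Spec}(\mathcal O\oplus\mathcal R)\to S_0 .$$

The surface $\bar S$ satisfies Serre's condition $S_2$ because $\mathcal R$ is reflexive. It is smooth outside a finite set, so it is normal. It is irreducible because $b$ has simple zeros.

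Outside a finite set, the Hurwitz formula gives $\omega_{\bar S}=\pi^*(\omega\otimes\mathcal R^{-1})=\pi^*A$. By reflexivity, $\omega_{\bar S}=\pi^*A$ everywhere. Let $\phi$ be $\pi$ followed by a general linear projection defined by $A$. ∎

**Proposition 7.2.** *For $\bar S$ and $L$ as above, there is an $e_0$ with the following property. For all integers $a$ and all $e\ge e_0$, there is a first-order operator $P:L^a\to L^{a+e}$ satisfying the hypotheses of Proposition 5.1.*

*Proof.* Jouanolou's theorem [Jo] says that, for $r\ge2$, the foliation of $\mathbb P^2$ defined by $y^r\partial_x+z^r\partial_y+x^r\partial_z$ has no invariant algebraic curve. That is, its defining form $\beta\in H^0(\mathbb P^2,\Omega^1(r+2))$ has nonzero pullback to the smooth locus of every irreducible curve. The form is defined over $\mathbb Q$, so this holds over $k$. It vanishes at $(1:1:1)$.

Take $r=e-3$. Move $\beta$ by a projective transformation so that it vanishes at a point over which $\phi$ is étale. On the smooth locus of $\bar S$, put
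$$\xi(h)=dh\wedge\phi^*\beta\in L\otimes L^{r+2}=L^e .$$
By normality this extends to a derivation $\xi:\mathcal O_{\bar S}\to L^e$. It vanishes at some smooth point of $\bar S$.

Suppose an irreducible curve $\Gamma$ is $\xi$-invariant or lies in the zero set of $\xi$. Then $\phi^*\beta$ pulls back to zero on $\Gamma$. Since $\Gamma\to\phi(\Gamma)$ is finite and separable, this contradicts Jouanolou's theorem. So condition (1) holds.

Operators $L^a\to L^{a+e}$ with symbol $\xi$ exist locally, and any two differ by a section of $L^e$. For large $e$ we have $H^1(\bar S,L^e)=0$, so there is a global one, $P_0$.

Choose $s\in H^0(\bar S,L^e)$ vanishing nowhere on $\Sigma$, and put $P=P_0+ts$ with $t\in k$. The values of $t$ for which $\gamma(p)\in\sum_i\mathbb Z\alpha_i(p)$ at some $p\in\Sigma$ lie in a finitely generated subgroup of $(k,+)$. Since $(k,+)$ is not finitely generated, some $t$ avoids them. For this $t$, conditions (2) and (3) hold. ∎

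The next proposition shows that a contracted curve forces infinite length.

**Proposition 7.3.** *Let $S\subset\bar S$ be open. Let $\psi:S\to Y$ be a proper morphism to a quasi-projective variety, with a one-dimensional fibre over a closed point $y$. Then there is a simple module $M'$ with support $S$ such that $H^0\psi_+M'$ has infinite length.*

*Proof.* We will take $M'=M_P|_S$, with $P$ as in Proposition 7.2 for suitable $a$ and $e$. It is simple by Lemma 3.1(1). Since $\operatorname{End}\delta_y=k$, it suffices to show that $\operatorname{Hom}(H^0\psi_+M',\delta_y)$ is infinite-dimensional. For this we may replace $Y$ by an affine neighbourhood of $y$.

Put $\mathcal I=\mathfrak m_y\mathcal O_S$. For $m\ge1$ let $S_m=V(\mathcal I^m)$, a one-dimensional projective scheme. Put
$$h_b(m)=\dim H^0(S_m,L^b).$$

*Choice of $a$.* If $\mathfrak m_y$ has $N$ generators, then $\bigoplus_m\mathcal I^m$ is a coherent sheaf on $S\times\mathbb A^N$, which is projective over $Y\times\mathbb A^N$. Serre vanishing gives an $a$ such that
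$$H^i(S,\mathcal I^mL^b)=0\qquad(i>0,\ m\ge0,\ b\ge a).$$
So for $b\geq a$, the map $H^0(S,L^b)\to H^0(S_m,L^b)$ is onto and $h_b(m)=\chi(S_m,L^b)$.

The scheme $S_m$ has multiplicity at least $m$ along each curve in the fibre. Riemann–Roch on $S_m$ therefore gives, for $e\ge0$,
$$h_{a+e}(m)-h_a(m)=e\deg(L|_{S_m})\ge em. \tag{7.1}$$

*Choice of $e$.* By coherence of proper direct images, $\bigoplus_mH^0(S,\mathcal I^mL^a)$ is finitely generated over the Rees algebra of $\mathfrak m_y$. So $h_a(m)$ is the Hilbert–Samuel function of an $\mathfrak m_y$-stable filtration on $H^0(S,L^a)$. This module has support of dimension at most $2$. Hence $h_a$ is eventually a polynomial of degree at most $2$, and there is a constant $c$ with
$$h_a(m+1)-h_a(m)\le cm\qquad(m\ge1). \tag{7.2}$$
Fix $e>\max(c,e_0)$, and take $P:L^a\to L^{a+e}$ from Proposition 7.2.

*Counting maps to $\delta_y$.* Since $R^1\psi_*L^a=0$, fact (I1) gives $H^0\psi_+M'=M_{\psi_*P}$. The operator $P$ has order one, so it maps $\mathcal I^{m+1}L^a$ into $\mathcal I^mL^{a+e}$. The composite
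$$(\psi_*L^a)_y\xrightarrow{\,P\,}(\psi_*L^{a+e})_y\twoheadrightarrow H^0(S_m,L^{a+e})$$
therefore factors through $H^0(S_{m+1},L^a)$. By (I3), the dual of its cokernel embeds in $\operatorname{Hom}(H^0\psi_+M',\delta_y)$. By (7.1) and (7.2),
$$\dim\operatorname{Hom}(H^0\psi_+M',\delta_y)\ \ge\ h_{a+e}(m)-h_a(m+1)\ \ge\ (e-c)m .$$
This holds for all $m\ge1$, so the dimension is infinite. ∎

**Proof of Theorem C.** Theorem A gives (1)⇒(2). Assume now that $f$ is not finite.

*Case 1: $f$ is proper.* Some fibre $f^{-1}(y)$ contains a complete irreducible curve $C$. Choose $x\in X$ with $f(x)\ne y$. Then $n=\dim X\ge2$. Let $\bar X$ be a projective closure of $X$.

There is an irreducible closed surface in $\bar X$ containing $C$ and $x$. To find one, blow up $\bar X$ along $C\cup\{x\}$ and intersect $n-2$ general very ample divisors. The intersection is an irreducible surface by Bertini's theorem. It meets every fibre over $C\cup\{x\}$, since these fibres have dimension at least $n-2$. Take its image in $\bar X$.

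Apply Lemma 7.1 to this surface, and let $S\subset\bar S$ be the preimage of $X$. The induced map $\nu:S\to X$ is finite. The composite $\psi=f\nu$ is proper and non-constant, and its fibre over $y$ is one-dimensional. Let $M'$ be given by Proposition 7.3.

By Theorem A, $\nu_+M'$ is a finite sum of simple modules $M_i$ with support $\nu(S)$. Since
$$H^0\psi_+M'=\bigoplus_iH^0f_+M_i,$$
some $H^0f_+M_i$ has infinite length. It is coherent, so it is not semisimple.

*Case 2: $f$ is not proper.* Extend $f$ to a projective morphism $\bar f:\bar X\to Y$, with $X\subsetneq\bar X$ open and dense. Choose $x_\infty\in\bar X\setminus X$ and $x\in X$ with $f(x)\ne\bar f(x_\infty)$.

Let $\bar C$ be the normalization of an irreducible closed curve in $\bar X$ through $x$ and $x_\infty$. Let $j:C\to\bar C$ be the inclusion of the preimage of $X$. The map $\nu:C\to X$ is finite and birational onto its image, so $M=\nu_+\omega_C$ is simple by Theorem A(2). The map $\psi:\bar C\to Y$ is proper and non-constant, hence finite, and
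$$f_+M=\psi_+j_*\omega_C .$$
The module $j_*\omega_C$ has a nonzero quotient supported on $\bar C\setminus C$, but no such submodule. So it is not semisimple. By Theorem A(1), neither is $f_+M$. ∎

**Remark 7.4.** Apply Theorem C to the blow-up of $\mathbb A^2$ at $0$. The resulting module $M$ restricts to a simple module on $\mathbb A^2\setminus\{0\}$ that has no simple extension to $\mathbb A^2$. Indeed, such an extension would be a submodule of $H^0f_+M/\Gamma_{\{0\}}H^0f_+M$, with quotient supported at $0$. Coherent modules supported at a point have finite length, so $H^0f_+M$ would have finite length.

**Corollary 7.5.** *Let $X$ be a projective variety of dimension at least $2$, and let $f:X\to\operatorname{Spec}k$. There is a simple module $M$ on $X$ with $H^{-1}f_+M=0$ and $H^1f_+M\ne0$. Thus hard Lefschetz fails for $M$.*

*Proof.* Apply Lemma 7.1 to a surface in $X$ to obtain a finite map $\nu:\bar S\to X$. In Proposition 7.2, take $a=-1$, and take $e$ so large that $L^{e-1}$ has no higher cohomology. By (I1) and Serre duality,
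$$H^{-1}(f\nu)_+M_P\subset H^0(\bar S,L^{-1})=0,$$
$$H^1(f\nu)_+M_P\cong H^2(\bar S,L^{-1})\cong H^0(\bar S,L^2)^*\ne0 .$$
By Theorem A, $\nu_+M_P$ is a finite sum of simple modules. One of them has the required properties. ∎

## References

- [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- [BD] A. Beilinson, V. Drinfeld, *Quantization of Hitchin's integrable system and Hecke eigensheaves*, preprint.
- [BL] J. Bernstein, V. Lunts, *On non-holonomic irreducible D-modules*, Invent. Math. 94 (1988), 223–243.
- [Cl] A. H. Clifford, *Representations induced in an invariant subgroup*, Ann. of Math. 38 (1937), 533–550.
- [Co] S. C. Coutinho, *Nonholonomic simple D-modules over projective varieties*, Arch. Math. 86 (2006), 540–545.
- [dC] M. A. de Cataldo, *Decomposition theorem for semi-simples*, arXiv:1702.06775.
- [Ga] O. Gabber, *The integrability of the characteristic variety*, Amer. J. Math. 103 (1981), 445–468.
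- [HTT] R. Hotta, K. Takeuchi, T. Tanisaki, *D-modules, perverse sheaves, and representation theory*, Birkhäuser, 2008.
- [Jo] J.-P. Jouanolou, *Équations de Pfaff algébriques*, Lecture Notes in Math. 708, Springer, 1979.
- [Kä] R. Källström, *D-modules and finite maps*, arXiv:1811.06796.
- [Mo] T. Mochizuki, *Wild harmonic bundles and wild pure twistor D-modules*, Astérisque 340 (2011).
- [Pe] J. V. Pereira, *The characteristic variety of a generic foliation*, arXiv:0912.1779.
- [Qu] D. Quillen, *On the endomorphism ring of a simple module over an enveloping algebra*, Proc. Amer. Math. Soc. 21 (1969), 171–172.
- [Sa1] M. Saito, *Induced D-modules and differential complexes*, Bull. Soc. Math. France 117 (1989), 361–387.
- [Sa2] M. Saito, *D-modules on analytic spaces*, Publ. RIMS 27 (1991), 291–332.
- [Se] A. Seidenberg, *Differential ideals in rings of finitely generated type*, Amer. J. Math. 89 (1967), 22–42.
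- [SS] F. A. dos Santos, J. F. Schwarz, *Irreducible non-holonomic modules for rational Cherednik algebras*, arXiv:2607.27038.
- [St] J. T. Stafford, *Non-holonomic modules over Weyl algebras and enveloping algebras*, Invent. Math. 79 (1985), 619–638.
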